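\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Late Is as Bad as Never:\\ Online Flow Time Scheduling without Migration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online minimization of total flow time for $n$ preemptible jobs on $m\ge2$ identical machines. For twenty-five years, polylogarithmic competitive ratios have been known for algorithms that do not know job sizes, and for algorithms that never move a job between machines. We determine, up to logarithmic factors, what is possible under both restrictions at once. For randomized algorithms that are given the bound $n$ on the number of jobs, the optimal ratio is $\widetilde\Theta((n/m)^{1/4})$.

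Our algorithm is nonclairvoyant, uses no extra speed, and assigns each job on arrival. It picks a nearly uniform random machine, and uses a small, slowly changing bias to cancel the errors of its earlier random choices. Our lower bound holds even if the algorithm may postpone assignments and learns the exact size of a job as soon as it assigns it.

It follows that online estimates, which give constant competitive ratios on one machine, are worth at most a polylogarithmic factor on two or more machines without migration.
\end{abstract}

\section{Introduction}

Jobs arrive over time and are processed preemptively on $m$ identical machines. The goal is to minimize the total flow time, that is, the total time that jobs spend in the system. Leonardi and Raz~\cite{LR07} showed that Shortest Remaining Processing Time (SRPT) has the optimal competitive ratio $\Theta(\log\min\{n/m,P\})$, where $n$ is the number of jobs and $P$ is the ratio of the largest to the smallest size. SRPT needs two things:
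\begin{itemize}
\item[(A1)] \emph{the size of a job is known when it arrives}, and
\item[(A2)] \emph{a job can migrate from one machine to another}.
\end{itemize}
Either one can be dropped at little cost. Without (A2), logarithmic ratios remain possible~\cite{AALR02}, even with \emph{immediate dispatch}, where each job must be assigned on arrival~\cite{AA07}. Without (A1), a randomized version of Multilevel Feedback (MLF) is $O(\log n\log(n/m))$-competitive~\cite{BL04}. That algorithm is \emph{nonclairvoyant}: it learns a size only when the job completes.

A load balancer in front of a group of servers typically has neither (A1) nor (A2). This case has been studied with faster machines~\cite{CGKK04}, but to our knowledge no nontrivial guarantee was known at unit speed. Our main result gives one.

\begin{theorem}[Algorithm]\label{thm:main}
For all $n\ge m\ge2$ there is a randomized nonclairvoyant algorithm, with immediate dispatch and no migration, whose competitive ratio for total flow time on instances with at most $n$ jobs is
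\[
O\bigl((n/m)^{1/4}\log^3n+\log^4n\bigr).
\]
This holds against an optimal schedule that may migrate jobs.
\end{theorem}

\paragraph{Compensated MLF (informal).}
Each machine runs randomized MLF, and each new job goes to a nearly uniform random machine. The work in each MLF class is cut into blocks. When a block is finished, the algorithm sees how much more or less than its expected share each machine received. It then biases future assignments so as to undo this error. The correction proceeds at a pace proportional to the current processing of that class, and is smoothed over time.

\medskip
One might hope that a little information about sizes removes the polynomial loss. On one machine, deterministic algorithms achieve a constant ratio if each size is revealed while an $\eps$-fraction of the job remains~\cite{GKLSY25}. Gupta, Kaplan, Lindermayr, Schl\"oter, and Yingchareonthawornchai~\cite{GKLSY26} showed that a rough \emph{online estimate} is enough, and even a single \emph{signal} that the job is somewhere in its middle. We show that without migration no such information helps.

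\begin{theorem}[Lower Bound]\label{thm:lb}
For all $n\ge m\ge2$, every randomized algorithm without migration has competitive ratio $\Omega((n/m)^{1/4})$ on instances with at most $n$ jobs. This holds even if the algorithm knows $n$, may keep jobs unassigned, and learns the exact size of each job at the moment it assigns it, and even if the optimal schedule may not migrate.
\end{theorem}

The two theorems settle every model that lies between them (see Appendix~\ref{app:reduction}).

\begin{corollary}\label{cor:models}
Without migration, the optimal randomized competitive ratio on instances with at most $n$ jobs is $(n/m)^{1/4}$, up to a factor polylogarithmic in $n$, in each of the following models: nonclairvoyance, $\eps$-signaling, $\eps$-clairvoyance with $\eps<1$, and $(\eps,\mu_1,\mu_2)$-online estimates with $\eps<1$. This is true with or without immediate dispatch.
\end{corollary}

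The condition $\eps<1$ matters. For $\eps=1$ the estimates come with the jobs, and an $O(\mu_1\mu_2\log P)$-competitive algorithm without migration is known~\cite{APT22}. Our hard instances have $P=\Theta(\sqrt{n/m})$, so for every $\eps<1$ the ratio is $\Omega(\sqrt P)$, even with exact estimates.

As usual, the adversary is oblivious. The algorithm uses the bound $n$, but no bound on job sizes or on the optimum. We do not determine the best ratio when $n$ is unknown.

\subsection{Technical Overview}

This overview ignores logarithmic factors. Let $N=n/m$, and scale time so that $\OPT=n$.

\paragraph{Where the exponent comes from.}
Suppose that $m$ unit jobs arrive per time step. Under uniform random dispatch each queue performs a random walk and reaches length $\sqrt N$. If the assignment probabilities may change by a factor $1\pm\delta$, the error of every $1/\delta^2$ steps can be undone during the next $1/\delta^2$ steps, and queues stay at length $1/\delta$. On general instances the bias has side effects, which we keep to order $\delta\sqrt N$. The two terms meet at $\delta=N^{-1/4}$.

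\paragraph{The bias cannot be aimed.}
To bound flow time we must balance the work in all size classes simultaneously. The dispatcher does not know the class of an arriving job, so a bias meant for large jobs also moves many small ones. We therefore let a class exert bias only in proportion to the number of machines that are working on it. Those machines have no work of lower classes. So the disturbance to the lower classes is only an $O(\delta)$-fraction of their spare capacity, and they absorb it.

\paragraph{The bias acts only on arrivals.}
A correction is spread over time, but it takes effect only when work arrives. We compare the two by integration by parts. If the bias varies on a time scale $\Delta$, the error is $\delta/\Delta$ times the integral of the backlog of an ideal system, which amounts to $\delta N/\Delta$ jobs. The slow response costs another $\delta\Delta$ units of work. The choice $\Delta=\sqrt N$ makes both terms $\delta\sqrt N$.

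\paragraph{The feedback is late.}
An error becomes visible only after the jobs involved have been processed, so the delay depends on the backlog that we are trying to bound. The resulting inequality bounds the largest backlog by a small multiple of itself plus acceptable terms, and we solve it.

\subsection{Related Work}

On one machine, the optimal randomized nonclairvoyant ratio is $\Theta(\log n)$~\cite{MPT94,KP03,BL04}. Bruchhold, Eberle, Lindermayr, and Skutella~\cite{BELS26} recently determined the deterministic exponent, for both known and unknown $n$. Their extension to several machines uses migration. Geng, Sun, Yang, and Zhang~\cite{GSYZ25} showed that the optimal randomized ratio for clairvoyant \emph{nonpreemptive} scheduling with known $n$ is $\Theta(\sqrt{n/m})$.

Two earlier papers are closest to ours. Chekuri, Goel, Khanna, and Kumar~\cite{CGKK04} showed that uniform random dispatch yields a nonclairvoyant $\mathrm{poly}(1/\eta)$-competitive algorithm on machines of speed $1+\eta$. Azar, Peretz, and Touitou~\cite{APT22} gave a polynomial lower bound for immediate dispatch with distorted estimates. In their model, postponing assignments restores a logarithmic ratio. Theorem~\ref{thm:lb} shows that postponing does not help when information comes from processing.

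Several of our tools are borrowed. The exponentially perturbed thresholds, and their use to convert work into a number of jobs, come from randomized MLF~\cite{KP03,BL04}. Estimating the optimum by running SRPT on the elapsed times also appears in~\cite{BELS26}. Shrinking jobs only in the analysis is in the spirit of the effective instance of~\cite{GKLSY26}. The power of a small bias in random allocation is familiar from the $(1+\beta)$-choice process~\cite{PTW15}. The lower bound ends with the standard bombardment argument~\cite{MPT94}.

\subsection{Preliminaries and Notation}

Time is continuous. Job $j$ has release time $r_j\ge0$ and size $p_j\ge1$. There are at most $n$ jobs, numbered in order of release. A \emph{run} is a set of consecutively numbered jobs. Let $J(t)$ be the set of jobs with $r_j\le t$, and let $e_j(t)$ be the processing that our algorithm has given to $j$ by time $t$. A released job is \emph{active} until it completes, so the total flow time is the integral of the number of active jobs. Let $\OPT\ge\sum_jp_j$ be the optimal total flow time with migration, and put
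\[
N:=n/m,\qquad u:=\OPT/n.
\]
Time intervals $I$ have the form $(s,t]$. We allow $s<0$; at negative times the system is empty.

\subsection{Paper Organization}

Section~\ref{sec:alg} defines the algorithm, and Section~\ref{sec:pool} defines the ideal system to which we compare it. Section~\ref{sec:comp} shows that the corrections work. Section~\ref{sec:backlog} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}.

\section{Compensated MLF}\label{sec:alg}

Let $c_0\ge10$ be an absolute constant, to be fixed in Section~\ref{sec:backlog}. Set
\[
\ell:=6\ln n,\quad
\delta:=\min\Bigl\{N^{-1/4},\frac1{c_0\ell}\Bigr\},\quad
\beta:=5\delta,\quad
\Gamma:=\frac\ell\delta,\quad
V_k:=\frac{m\ell\,2^k}{\delta^2}\quad(k\ge0).
\]
Then $\ell\ge4$ and $\delta\le1/40$, and
\begin{equation}\label{eq:par}
\delta V_k/m=\Gamma2^k,\qquad \delta\ell\sqrt N\le\Gamma,\qquad \Gamma=O(N^{1/4}\log n+\log^2n).
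\end{equation}

\paragraph{Dispatching.}
The algorithm maintains a \emph{bias} vector $b(t)\in\mathbb R^m$, defined below. At time $r_j$ it draws the machine $\sigma_j$ of job $j$ with fresh randomness, choosing machine $i$ with probability
\[
\pi_{j,i}:=\frac{1+b_i(r_j)}m.
\]

\paragraph{Processing.}
For each job, draw an independent exponential variable $Y_j$ of rate $\ell$, and let $\theta_j:=\max\{1/2,1-Y_j\}$. The \emph{class} of an active job at time $t$ is the least $k\ge0$ with $e_j(t)<\theta_j2^k$. Each machine runs its active job of least class, breaking ties by least number.

Let $p_{j,k}:=\min\{p_j,\theta_j2^k\}$ and $p_{j,-1}:=0$. The work of $j$ in class $k$ is $a_{j,k}:=p_{j,k}-p_{j,k-1}\le2^k$. For a set $S$ of jobs, define its class-$k$ \emph{volume}, the part of this volume on machine $i$, and the \emph{noise} on machine $i$:
\[
v_k(S):=\sum_{j\in S}a_{j,k},\qquad
v_{i,k}(S):=\sum_{j\in S:\,\sigma_j=i}a_{j,k},\qquad
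\xi_{i,k}(S):=\sum_{j\in S}\bigl(\one[\sigma_j=i]-\pi_{j,i}\bigr)a_{j,k}.
\]

\paragraph{Repaying the noise.}
For each class $k$, cut the job sequence greedily into shortest runs of class-$k$ volume at least $V_k$, called \emph{blocks}. A final run of smaller volume is not a block. Every block has volume at most $V_k+2^k\le2V_k$.

A block is \emph{settled} once $e_j(t)\ge p_{j,k}$ for all jobs $j$ in it or before it. Each of these jobs has then completed or reached $\theta_j2^k$. So the algorithm can recognize a settled block and compute its noise.

The \emph{current} block of class $k$ is the first settled block that is not yet repaid, if there is one. It becomes \emph{repaid} when the machines together have done $V_k$ units of class-$k$ work while it was current. Let $m_k(t)$ be the number of machines running a class-$k$ job. While $S$ is the current block, set
\[
f_{i,k}(t):=-\frac{m_k(t)}{V_k}\,\xi_{i,k}(S).
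\]
Thus $f_{i,k}$ integrates to $-\xi_{i,k}(S)$ over a full repayment. We instead set $f_{i,k}(t):=0$ for all $i$ if there is no current block, or if the current block is \emph{exceptional}, meaning that $\max_i|\xi_{i,k}(S)|>\beta V_k/m$. In all cases
\begin{equation}\label{eq:f}
|f_{i,k}(t)|\le\beta\,m_k(t)/m .
\end{equation}
Let $f_i:=\sum_kf_{i,k}$.

\paragraph{Smoothing.}
Let $\Lambda(t)$ be the optimal total flow time, on one machine of speed $m$, for the jobs in $J(t)$ with their release times and with sizes $e_j(t)$. SRPT computes this value~\cite{Sch68}. The function $\Lambda$ is nondecreasing. It is continuous, since enlarging a job by $\eta$ changes the optimum by at most $n\eta/m$. A machine of speed $m$ can simulate $m$ unit machines, so
\begin{equation}\label{eq:Lambda}
\frac1m\sum_je_j(t)\le\Lambda(t)\le\OPT.
\end{equation}
The \emph{phase} at time $t$ is the least integer $\phi\ge0$ with $\Lambda(t)\le2^\phi$. The bias is continuous, is zero up to time $0$, and during phase $\phi$ follows
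\begin{equation}\label{eq:ode}
\dot b_i(t)=\frac{f_i(t)-b_i(t)}{\Delta_\phi},\qquad\text{where }\Delta_\phi:=\frac{2^\phi}{m\sqrt N}.
\end{equation}
This completes the algorithm. Besides its own random choices, it uses only releases, elapsed times, and completions.

\subsection{Properties of Compensated MLF}

\begin{observation}\label{obs:bias}
We have $\sum_ib_i(t)=0$ and $|b_i(t)|\le\beta$. Hence $\pi_j$ is a probability vector with entries in $[(1-\beta)/m,\,2/m]$. During phase $\phi$ we have $|\dot b_i|\le2\beta/\Delta_\phi$.
\end{observation}
\begin{proof}
The noise of any set sums to zero over the machines, so $\sum_if_i=0$. By \eqref{eq:f}, $|f_i|\le\beta$. By \eqref{eq:ode}, $b(t)$ is an average of $0$ and past values of $f$.
\end{proof}

Define the \emph{backlog} of machine $i$ up to class $k$, and its overall maximum, by
\[
W_{i,k}(t):=\sum_{j\in J(t):\,\sigma_j=i}\bigl(p_{j,k}-e_j(t)\bigr)^+,\qquad Z_k:=\max_{i,t}W_{i,k}(t).
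\]
Note that $Z_k$ is nondecreasing in $k$.

\begin{observation}\label{obs:order}
Suppose that at time $t$ job $j$ is active on machine $i$ and has class at most $k$. Let $S$ be the run of all jobs in $J(t)$ after $j$. Then $v_{i,k}(S)\le W_{i,k}(t)$.
\end{observation}
\begin{proof}
Ever since its release, $j$ has had priority over all later class-$k$ jobs on its machine. So none of their class-$k$ work has been done.
\end{proof}

The next lemma contains all that we need from the randomness. It is a martingale estimate, and we prove it in Appendix~\ref{app:proofs}.

\begin{lemma}[Good Event]\label{lem:good}
With probability $1-O(1/n)$, the following hold for every machine $i$, every run $S$, and every class $k$ with $\OPT/n^3\le2^k\le4\,\OPT$:
\begin{align}
|\xi_{i,k}(S)|&\le2\delta\,v_k(S)/m+\Gamma2^k,\label{eq:G1}\\
|\{j\in S:\sigma_j=i,\ a_{j,k}>0\}|&\le18\ell\,2^{-k}v_{i,k}(S)+19\ell.\label{eq:G2}
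\end{align}
\end{lemma}

We call the classes in this range \emph{covered}. We call a class $k$ \emph{relevant} if $\OPT/n^2\le2^k\le4\,\OPT$. Until the last paragraph of Section~\ref{sec:backlog} we assume the good event, and all arguments are deterministic. By \eqref{eq:G1} and \eqref{eq:par}, every block $S$ of a covered class satisfies
\begin{equation}\label{eq:block}
|\xi_{i,k}(S)|\le5\Gamma2^k=\beta V_k/m,
\end{equation}
so it is not exceptional.

\begin{lemma}[From Work to Jobs]\label{lem:count}
For covered $k$, the number $q_{i,k}(t)$ of class-$k$ jobs on machine $i$ at time $t$ is at most $20\ell+18\ell\,2^{-k}W_{i,k}(t)$.
\end{lemma}
\begin{proof}
Apply Observation~\ref{obs:order} to the first of these jobs. The others lie in the resulting run $S$ and are counted by \eqref{eq:G2}.
\end{proof}

\section{The Pooled System}\label{sec:pool}

The work up to class $k$ that arrives during $I$, on machine $i$ and on average, is
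\[
A_{i,k}(I):=\sum_{j:\,r_j\in I,\ \sigma_j=i}p_{j,k},\qquad A_k(I):=\frac1m\sum_{j:\,r_j\in I}p_{j,k}.
\]
We view these as measures on the time axis. Machine $i$ reduces $W_{i,k}$ at rate one whenever it is positive, so
\begin{equation}\label{eq:lindley}
W_{i,k}(t)=\sup_{I=(s,t]}\bigl(A_{i,k}(I)-|I|\bigr),
\end{equation}
where $s=t$ is allowed. The \emph{pooled backlog} is what each machine would hold if every job could be split evenly among the machines:
\[
W_k^*(t):=\sup_{I=(s,t]}\bigl(A_k(I)-|I|\bigr).
\]

\begin{lemma}\label{lem:pool}
Let $W$ be defined like $W_k^*$, but with arbitrary sizes $x_j\in[0,2^k]$ in place of $p_{j,k}$. Consider any schedule whose total processing rate is at most $m$. At time $t$, at least $mW(t)/2^k$ released jobs $j$ have received less than $x_j$ processing in that schedule.
\end{lemma}
\begin{proof}
For each $I=(s,t]$, the schedule has done at most $m|I|$ of the work $\sum_{r_j\in I}x_j$. So at least $mW(t)$ work remains, and each job accounts for at most $2^k$ of it.
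\end{proof}

Applied to an optimal schedule, the lemma gives
\begin{equation}\label{eq:area}
\int W_k^*(t)\,dt\le2^k\,\OPT/m=2^kNu.
\end{equation}
Since $W_k^*$ decreases at rate at most one, this integral is at least $(\max_tW_k^*(t))^2/2$. Hence
\begin{equation}\label{eq:peak}
\max_tW_k^*(t)\le\sqrt{2N2^ku}\le\sqrt N\,(2^k+u).
\end{equation}

\section{The Compensation Lemmas}\label{sec:comp}

We follow a correction in three steps: $f$ cancels the noise, $b$ follows $f$, and $b$ moves the intended amount of work. All constants hidden in $O(\cdot)$ in this section are absolute and independent of $c_0$.

\subsection{The Noise Is Repaid}

The \emph{debt} of machine $i$ in class $k$ is the noise that has not yet been cancelled:
\[
D_{i,k}(t):=\xi_{i,k}(J(t))+\int_{-\infty}^tf_{i,k}(\tau)\,d\tau.
\]
In this expression the noise of each job appears with a coefficient in $[0,1]$. So $|D_{i,k}(t)|\le n2^k$ for every class.

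\begin{lemma}[Debt Lemma]\label{lem:debt}
For covered $k$, we have $|D_{i,k}(t)|\le6\delta Z_k+14\Gamma2^k$. For relevant $k$,
\[
\sum_{h\le k}|D_{i,h}(t)|=O(\delta\ell Z_k+\Gamma2^k).
\]
\end{lemma}
\begin{proof}
Let $U(t)$ be the run of jobs in $J(t)$ that lie in no repaid class-$k$ block. We first show that
\begin{equation}\label{eq:U}
v_k(U(t))\le4V_k+3mZ_k.
\end{equation}

\emph{Case 1: no block is current at time $t$.} Let $j$ be the first job in $J(t)$ with $e_j(t)<p_{j,k}$. The jobs of $U(t)$ before $j$ have volume less than $V_k$, as otherwise they would contain a settled block that is not repaid. If there is no such $j$, this applies to all of $U(t)$. Otherwise, let $S$ be the run of jobs in $J(t)$ after $j$, and let $i':=\sigma_j$. Observations~\ref{obs:bias} and~\ref{obs:order} and \eqref{eq:G1} give
\[
Z_k\ge v_{i',k}(S)\ge(1-\beta-2\delta)\frac{v_k(S)}m-\Gamma2^k\ge\frac{v_k(S)}{2m}-\frac{\delta V_k}m.
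\]
Thus $v_k(S)\le2mZ_k+V_k$. Since $a_{j,k}\le V_k$, we get $v_k(U(t))\le3V_k+2mZ_k$.

\emph{Case 2: a block is current at time $t$.} Let $s$ be the earliest time such that class $k$ has a current block throughout $[s,t]$. Case 1 applies just before $s$. Let $X$ be the class-$k$ work done during $[s,t]$. The class-$k$ volume released during $[s,t]$ is at most $X+mZ_k$, since it has been processed or is still waiting. In the same period $\lfloor X/V_k\rfloor$ blocks are repaid, and their volume is at least $X-V_k$. So $v_k(U)$ grows by at most $V_k+mZ_k$, which proves \eqref{eq:U}.

The noise of every repaid block has been cancelled exactly. Therefore $D_{i,k}(t)$ equals $\xi_{i,k}(U(t))$ minus a fraction of the noise of the current block, if any. By \eqref{eq:G1}, \eqref{eq:block} and \eqref{eq:U},
\[
|D_{i,k}(t)|\le\frac{2\delta}m(4V_k+3mZ_k)+\Gamma2^k+5\Gamma2^k=6\delta Z_k+14\Gamma2^k.
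\]

Now let $k$ be relevant. At most $\ell$ classes $h\le k$ have $2^h\ge2^k/n$. They are covered and satisfy $Z_h\le Z_k$, so they contribute $O(\delta\ell Z_k+\Gamma2^k)$. The other classes contribute at most $\sum_hn2^h\le2\cdot2^k$.
\end{proof}

\subsection{The Bias Moves the Right Amount of Work}

\begin{lemma}[Smoothing Lemma]\label{lem:smooth}
For every machine $i$ and interval $I$, we have $\bigl|\int_I(b_i-f_i)\,d\tau\bigr|=O(\Gamma u)$.
\end{lemma}
\begin{proof}
In phase $\phi$ we have $b_i-f_i=-\Delta_\phi\dot b_i$, so this phase contributes at most $2\beta\Delta_\phi$ in absolute value. Every phase satisfies $2^\phi\le2\,\OPT$. Hence $\sum_\phi\Delta_\phi\le4\sqrt Nu$, and the claim follows from \eqref{eq:par}.
\end{proof}

The next lemma replaces time by arriving work. Its term $\beta(|I|-A_k(I))$ may be large, but it is only a small fraction of the spare capacity in $I$.

\begin{lemma}[Transfer Lemma]\label{lem:transfer}
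For every relevant class $k$, machine $i$, and interval $I$,
\[
\int_Ib_i\,dA_k\le\int_Ib_i\,d\tau+\beta\bigl(|I|-A_k(I)\bigr)+O(\delta\ell Z_k+\Gamma2^k).
\]
\end{lemma}
\begin{proof}
Let $w:=\beta+b_i\in[0,2\beta]$. We have to bound $\int_Iw\,(dA_k-d\tau)$ from above. Cut $I$ into one part for all phases $\phi\le k$ together, and one part for each phase $\phi>k$. Since $k$ is relevant, there are at most $1+\log_2(2n^2)\le1+\ell$ parts. Since $\Lambda$ is continuous and nondecreasing, each part has the form $I'=(s,t]$. We show that
\begin{equation}\label{eq:part}
\int_{I'}w\,(dA_k-d\tau)\le2\beta\bigl(Z_k+\sqrt N\,2^k\bigr).
\end{equation}
Summing over the parts and using $\delta\ell\sqrt N\le\Gamma$ then proves the lemma.

Give each job the \emph{effective size} $x_j:=\min\{p_{j,k},e_j(t)\}$, where $t$ is the end of $I'$. Define $\tilde A$ and $\tilde W$ like $A_k$ and $W_k^*$, but with these sizes. The jobs in $J(t)$ lose $\sum_{i'}W_{i',k}(t)\le mZ_k$ work in total. So replacing $A_k$ by $\tilde A$ lowers the left side of \eqref{eq:part} by at most $2\beta Z_k$. It remains to show that
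\[
\int_{I'}w\,(d\tilde A-d\tau)\le2\beta\sqrt N\,2^k.
\]

For the part with $\phi\le k$, this follows from $\tilde A(I')\le\Lambda(t)\le2^k$, which holds by \eqref{eq:Lambda}.

Now let $I'$ lie in a phase $\phi>k$. We use Lemma~\ref{lem:pool} twice. Applied to our own schedule, it gives $\tilde W(t)=0$. Applied to the schedule that defines $\Lambda(t)$, it gives
\[
\int\tilde W\,d\tau\le2^k\Lambda(t)/m\le2^k\sqrt N\,\Delta_\phi.
\]
As measures, $d\tilde W=d\tilde A-\one[\tilde W>0]\,d\tau\ge d\tilde A-d\tau$. The function $w$ is nonnegative and Lipschitz, so integration by parts yields
\begin{align*}
\int_{I'}w\,(d\tilde A-d\tau)\le\int_{I'}w\,d\tilde W
&=w(t)\tilde W(t)-w(s)\tilde W(s)-\int_{I'}\dot w\,\tilde W\,d\tau\\
&\le\frac{2\beta}{\Delta_\phi}\int\tilde W\,d\tau\le2\beta\sqrt N\,2^k.\qedhere
\end{align*}
\end{proof}

\section{Bounding the Backlog}\label{sec:backlog}

We can now show that every machine stays close to the pooled system, at all times and in all relevant classes.

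\begin{lemma}[Backlog Lemma]\label{lem:backlog}
For a suitable absolute constant $c_0$, every relevant class $k$, machine $i$, and time $t$ satisfy
\[
W_{i,k}(t)\le W_k^*(t)+O\bigl(\Gamma(2^k+u)\bigr).
\]
\end{lemma}
\begin{proof}
Fix $I=(s,t]$ and let $S:=J(t)\setminus J(s)$. The definitions of $\pi_{j,i}$ and of the noise give the identity
\[
A_{i,k}(I)=A_k(I)+\int_Ib_i\,dA_k+\sum_{h\le k}\xi_{i,h}(S).
\]
Lemmas~\ref{lem:smooth} and~\ref{lem:transfer} bound the middle term by
\[
\sum_h\int_If_{i,h}\,d\tau+\beta\bigl(|I|-A_k(I)\bigr)+O\bigl(\delta\ell Z_k+\Gamma(2^k+u)\bigr).
\]
The corrections of the classes $h\le k$ cancel the noise. Indeed, by Lemma~\ref{lem:debt},
\[
\sum_{h\le k}\Bigl(\xi_{i,h}(S)+\int_If_{i,h}\,d\tau\Bigr)=\sum_{h\le k}\bigl(D_{i,h}(t)-D_{i,h}(s)\bigr)=O(\delta\ell Z_k+\Gamma2^k).
\]
The corrections of the classes $h>k$ are absorbed by spare capacity. During $I$ the machines do at least $mA_k(I)-mZ_k$ work in classes up to $k$, so \eqref{eq:f} gives
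\[
\sum_{h>k}\int_If_{i,h}\,d\tau\le\frac\beta m\int_I\sum_{h>k}m_h\,d\tau\le\beta\bigl(|I|-A_k(I)+Z_k\bigr).
\]
Write $E:=\Gamma(2^k+u)$. Together these bounds show that
\[
A_{i,k}(I)-|I|\le(1-2\beta)\bigl(A_k(I)-|I|\bigr)+c_1(\delta\ell Z_k+E)
\]
for an absolute constant $c_1$ that does not depend on $c_0$. Since $0\le1-2\beta\le1$ and $W_k^*\ge0$, equation~\eqref{eq:lindley} gives
\begin{equation}\label{eq:self}
W_{i,k}(t)\le W_k^*(t)+c_1\delta\ell Z_k+c_1E.
\end{equation}

Choose $c_0:=\max\{10,2c_1\}$, so that $c_1\delta\ell\le1/2$. Maximizing \eqref{eq:self} over $i$ and $t$ and using \eqref{eq:peak}, we obtain $Z_k\le2\sqrt N(2^k+u)+2c_1E$. With \eqref{eq:par} this gives $c_1\delta\ell Z_k\le3c_1E$. Substituting into \eqref{eq:self} yields $W_{i,k}(t)\le W_k^*(t)+4c_1E$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The total flow time is $\sum_k\sum_i\int q_{i,k}(t)\,dt$. No job reaches a class with $2^k>4\,\OPT$. The classes with $2^k<\OPT/n^2$ contain at most $\OPT/n$ work in total. While a job is in one of these classes, its machine is doing such work. So these classes contribute at most $\OPT$ altogether.

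Now fix a relevant class $k$. We have $q_{i,k}(t)>0$ only when $W_{i,k}(t)>0$. Summed over the machines, the measure of these times is
\[
T_k:=\sum_jp_{j,k}\le\min\{\OPT,\,n2^k\}.
\]
In particular $(1+u2^{-k})T_k\le2\,\OPT$. Lemmas~\ref{lem:count} and~\ref{lem:backlog} and \eqref{eq:area} give
\[
\sum_i\int q_{i,k}\,dt\le20\ell\,T_k+18\ell\,\frac m{2^k}\int W_k^*\,dt+O(\ell\Gamma)\,(1+u2^{-k})\,T_k=O(\ell\Gamma)\,\OPT.
\]
There are $O(\ell)$ relevant classes. So on the good event the total flow time is $O(\ell^2\Gamma)\,\OPT$, and $\ell^2\Gamma=O(N^{1/4}\log^3n+\log^4n)$.

The good event fails with probability $O(1/n)$. No machine idles while it holds an active job, so the total flow time is always at most $n\sum_jp_j\le n\,\OPT$. Failure therefore adds $O(\OPT)$ to the expectation.
\end{proof}

\section{Randomized Lower Bound}\label{sec:lb}

\paragraph{Intuition.}
We hide a few long jobs in a stream of unit jobs that occupies all machines. To keep up with the stream, the algorithm must give each machine nearly the same number of jobs. But then the long jobs are distributed almost at random, and some machines later run out of work while others still have a queue. Either way the algorithm falls behind the optimum, and one of two bombardments keeps it behind.

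\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $B:=\lfloor\sqrt{n/(2m)}\rfloor$ and $T:=B^2$. We may assume $B\ge24^2$, since otherwise the claim is trivial. By Yao's principle it suffices to give a distribution on which every deterministic algorithm has expected cost $\Omega(\sqrt B)$ times the expected optimum.

\paragraph{Step 1: The instance.}
In the \emph{prefix}, $m$ jobs arrive at each time $0,1,\dots,T-1$. Independently, each job is \emph{long}, of size $B+1$, with probability $1/B$, and has size $1$ otherwise. Let $R$ be the number of long jobs, and let $T':=T+B\lceil R/m\rceil$. A fair coin selects one of two endings.
\begin{itemize}
\item[(I)] $m$ jobs of size $1$ arrive at each time $T,T+1,\dots,2T-1$.
\item[(II)] $m$ jobs of size $B$ arrive at each time $T',T'+B,\dots,T'+(T-1)B$.
\end{itemize}
There are $2mT\le n$ jobs in both cases.

\paragraph{Step 2: The optimum.}
Assign the long jobs to the machines cyclically. Assign the other jobs so that each machine gets one job from each batch. Run the first unit of each prefix job on arrival, and run each job of the ending to completion on arrival. The rest of the long jobs takes at most $B\lceil R/m\rceil$ time per machine. Run it from time $2T$ in ending (I), and during $[T,T']$ in ending (II). This schedule does not migrate, and costs at most
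\[
mT+R\bigl(2T+B(R/m+1)\bigr)+mTB.
\]
Since $\EX[R]=mB$ and $\EX[R^2]\le2m^2B^2$, its expected cost is at most $7mB^3$.

\paragraph{Step 3: Two ways to fall behind.}
Fix a deterministic algorithm. In the \emph{reference execution}, run it on the prefix alone until time $T+BT\ge T'$, and then assign any unassigned jobs to machine $1$. The real execution agrees with this one until the ending starts. Let $n_i$ and $L_i$ be the number and the total size of the jobs assigned to machine $i$ in the reference execution. Define
\[
H:=\sum_i(T-n_i)^+=\frac12\sum_i|n_i-T|,\qquad H':=\sum_i(L_i-T')^+,
\]
where the equality uses $\sum_in_i=mT$.

In ending (I), count only the first unit of work of each job. By time $T$, machine $i$ has done at most $\min\{T,n_i\}$ such work, so at least $H$ of it remains. New work arrives at least as fast as the machines can process it. Hence at least $H$ jobs are active throughout $[T,2T)$, and the cost is at least $B^2H$.

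In ending (II), at least $H'$ work from the prefix remains at time $T'$. For the same reason as before, at least $H'$ work remains throughout $[T',T'+B^3)$. All sizes are at most $2B$, so the cost is at least $B^2H'/2$.

The expected cost of the algorithm is therefore at least
\begin{equation}\label{eq:lbcost}
\frac{B^2}4\,\EX[2H+H'].
\end{equation}

\paragraph{Step 4: Numbers and loads cannot both be balanced.}
In the reference execution, the size of an unassigned job is independent of everything the algorithm has seen. So we may generate the sizes as follows. Draw independent sizes $X_{i,1},X_{i,2},\dots$ for each machine $i$, and give the $l$-th job assigned to $i$ the size $X_{i,l}$. Then $L_i=\sum_{l\le n_i}X_{i,l}$. Let $L_i^0:=\sum_{l\le T}X_{i,l}$. The event $\{n_i\ge l\}$ is independent of $X_{i,l}$, and $\EX[X_{i,l}]=2$. Hence
\begin{equation}\label{eq:wald}
\sum_i\EX|L_i-L_i^0|=2\sum_i\Bigl(\sum_{l\le T}\Pr[n_i<l]+\sum_{l>T}\Pr[n_i\ge l]\Bigr)=4\,\EX[H].
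\end{equation}

The variable $G:=(L_1^0-L_2^0)/B$ is a sum of $T$ independent symmetric variables with values in $\{-1,0,1\}$. Its variance is $\nu=2(B-1)\ge B$, and $\EX[G^4]\le\nu+3\nu^2\le4\nu^2$. By H\"older's inequality,
\[
\EX|G|\ge\frac{\EX[G^2]^{3/2}}{\EX[G^4]^{1/2}}\ge\frac{\sqrt B}2.
\]
The average load is $\bar L=T+BR/m\ge T'-B$. Thus
\[
H'\ge\frac12\sum_i|L_i-\bar L|-mB\ge\frac12\sum_{l=1}^{\lfloor m/2\rfloor}|L_{2l-1}-L_{2l}|-mB.
\]
Taking expectations and using \eqref{eq:wald} and $\lfloor m/2\rfloor\ge m/3$, we get
\[
\EX[H']\ge\frac{mB^{3/2}}{12}-2\,\EX[H]-mB.
\]

\paragraph{Step 5: Conclusion.}
Since $\sqrt B\ge24$, we have $\EX[2H+H']\ge mB^{3/2}/24$. By \eqref{eq:lbcost}, the expected cost of the algorithm is at least $mB^{7/2}/96$. By Step 2, the competitive ratio is at least $\sqrt B/672=\Omega((n/m)^{1/4})$.
\end{proof}

\appendix

\section{Online Estimates and Signals}\label{app:reduction}

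We recall the models of~\cite{GKLSY25,GKLSY26}. With \emph{$(\eps,\mu_1,\mu_2)$-online estimates}, a value $\hat p_j\in[p_j/\mu_2,\mu_1p_j]$ is revealed once job $j$ has received $q_j\le(1-\eps)p_j$ processing; the adversary chooses both $\hat p_j$ and $q_j$. With \emph{$\eps$-clairvoyance}, $p_j$ is revealed after $(1-\eps)p_j$ processing. With \emph{$\eps$-signaling}, where $\eps\le1/2$, a signal arrives at an adversarial elapsed time in $[\eps p_j,(1-\eps)p_j]$.

\begin{proof}[Proof of Corollary~\ref{cor:models}]
Compensated MLF ignores all of this information, so Theorem~\ref{thm:main} applies in each model.

For the lower bound, note that an algorithm without migration has assigned a job by the time it first processes it. For online estimates, multiply all sizes and release times in Section~\ref{sec:lb} by $\lceil1/(1-\eps)\rceil$, and set $q_j=1$ and $\hat p_j=p_j$. For signaling, multiply them by $2$, and signal after $p_j/2$ processing. The other two models need no change. In each case, everything revealed about the size of a job is a function of $p_j$ and is revealed after the job is assigned. So an algorithm that learns $p_j$ on assignment can simulate the given algorithm, and the proof of Theorem~\ref{thm:lb} applies.
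\end{proof}

\section{Omitted Proofs}\label{app:proofs}

We use a standard exponential martingale bound. Let $X_1,X_2,\ldots\in[0,1]$ be adapted to a filtration, and let $\mu_j$ be the conditional mean of $X_j$ given the past. For a fixed run $S$ and $\lambda\in(0,1]$, with probability at least $1-2e^{-\ell}$,
\begin{equation}\label{eq:mart}
\Bigl|\sum_{j\in S}(X_j-\mu_j)\Bigr|\le\lambda\sum_{j\in S}\mu_j+\frac\ell\lambda.
\end{equation}
Indeed, $e^x\le1+x+x^2$ for $|x|\le1$. So for either sign, the products of the factors $\exp(\pm\lambda(X_j-\mu_j)-\lambda^2\mu_j)$ form a supermartingale, and Markov's inequality gives \eqref{eq:mart}.

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Fix $i$, $k$ and $S$.

For \eqref{eq:G1}, condition on all $Y_j$, which fixes all $a_{j,k}$, and reveal $\sigma_1,\sigma_2,\dots$ in order. The variable $X_j:=\one[\sigma_j=i]\,a_{j,k}/2^k$ has conditional mean $\pi_{j,i}a_{j,k}/2^k\le2a_{j,k}/(m2^k)$. Now \eqref{eq:mart} with $\lambda=\delta$ gives \eqref{eq:G1}.

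Inequality \eqref{eq:G2} is trivial for $k=0$, since $a_{j,0}\ge1/2$. For $k\ge1$, reveal the pairs $(Y_j,\sigma_j)$ in order. The bias $b(r_j)$ is determined by the earlier pairs, so $Y_j$ and $\sigma_j$ are conditionally independent. Let $y_j:=1-p_j2^{1-k}$, and define
\[
X_j:=\one[\sigma_j=i,\ Y_j>y_j],\qquad X_j':=\one[\sigma_j=i,\ Y_j>y_j+1/\ell].
\]
Since $Y_j$ is exponential with rate $\ell$, the conditional means satisfy $\mu_j\le e\mu_j'$. Apply \eqref{eq:mart} with $\lambda=1/2$ to both sequences. With all sums taken over $S$, this gives
\[
\sum X_j\le\frac{3e}2\sum\mu_j'+2\ell\le3e\Bigl(\sum X_j'+2\ell\Bigr)+2\ell\le9\sum X_j'+19\ell.
\]
Suppose also that all $Y_j\le1/2$, so that $\theta_j=1-Y_j$. Then $a_{j,k}>0$ exactly when $Y_j>y_j$. Moreover, $X_j'=1$ implies
\[
a_{j,k}=\min\{p_j-\theta_j2^{k-1},\ \theta_j2^{k-1}\}\ge2^{k-1}/\ell.
\]
Hence $\sum X_j'\le2\ell\,2^{-k}v_{i,k}(S)$, and \eqref{eq:G2} follows.

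The covered classes depend only on the instance, and there are $O(\log n)$ of them. So there are $O(n^3\log n)$ triples $(i,k,S)$. For each triple, the three applications of \eqref{eq:mart} fail with probability at most $6n^{-6}$ in total. Finally, some $Y_j$ exceeds $1/2$ with probability at most $ne^{-\ell/2}=n^{-2}$. A union bound completes the proof.
\end{proof}

\end{document}
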